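\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\title[Quasidiagonal traces and faces]{A short proof that quasidiagonal traces need not form a face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moradi constructed a separable residually finite-dimensional $C^*$-algebra with a faithful quasidiagonal trace $\frac14\mu_1+\frac34\mu_2$ whose component $\mu_1$ is not quasidiagonal. We give a short, self-contained proof of this theorem, for the same algebra and under weaker hypotheses. We test traces on the Kazhdan projection. One Murray--von Neumann equivalence shows that a certain difference of ranks is divisible by every power of an integer $b\ge2$, and is therefore zero. No Hilbert--Schmidt estimates are needed.
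\end{abstract}

\maketitle

\section{Introduction}

A \emph{trace} means a tracial state. We write $\Tr$ and $\tr$ for the unnormalized and normalized matrix traces. Tensor products of $C^*$-algebras are spatial. A trace $\mu$ on a separable unital $C^*$-algebra $A$ is \emph{quasidiagonal} if there are unital completely positive (ucp) maps $\psi_j\colon A\to M_{N_j}$ with
\begin{equation}\label{eq:qd}
 \|\psi_j(xy)-\psi_j(x)\psi_j(y)\|\to0,\qquad
 \tr\psi_j(x)\to\mu(x)\qquad(x,y\in A).
\end{equation}

\subsection*{Previous results}
The amenable traces form a face of the trace simplex \cite[Proposition~3.5.3]{Brown}. Moradi \cite[Theorem~1.1]{Moradi} showed that the quasidiagonal traces need not. The construction is closely related to Ozawa's proof that the hyperfinite $\mathrm{II}_1$ factor is not quasidiagonal \cite{Ozawa}, which builds on work of Wassermann \cite{Wassermann}. The proof in \cite{Moradi} is the only one we know of. We prove the theorem in the following form.

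\begin{theorem}\label{thm:main}
Let $G$ be a countable discrete group with property~$(T)$. Let $(\pi_k,H_k)_{k\ge0}$ be pairwise inequivalent finite-dimensional irreducible unitary representations of $G$, with $\pi_0$ trivial. Put $d_k=\dim H_k$ and assume that
\[
 1=d_0\le d_1\le\cdots,\qquad R:=\sup_{k\ge1}d_k/d_{k-1}<\infty .
\]
For every integer $b>R$ and every choice of isometries $J_k\colon H_{k-1}\to H_k$, the algebra $A$ of Section~\ref{sec:algebra} is separable, unital and residually finite-dimensional. It has a faithful quasidiagonal trace $\tau$ and traces $\mu_1,\mu_2$ such that
\[
 \tau=\tfrac14\mu_1+\tfrac34\mu_2
\]
and $\mu_1$ is not quasidiagonal. Hence the quasidiagonal traces on $A$ do not form a face.
\end{theorem}

Moradi's theorem is this statement, for the same algebra and traces, with the further assumptions that $G$ is infinite and residually finite, that $d_k\to\infty$, and that the $\pi_k$ exhaust the finite-dimensional irreducible representations of $G$. Exhaustiveness is essential to the proof in \cite{Moradi}.

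Without it, one can use the explicit family of \cite{Ozawa}. There $G=\mathrm{SL}_3(\mathbb Z)$, and for $k\ge1$ the representation $\pi_k$ acts on the mean-zero functions on the projective plane over $\mathbb F_p$, where $p$ is the $k$th prime. Then $d_k=p^2+p$, Bertrand's postulate gives $R=6$, and one may take $b=7$.

\subsection*{What is new}
The algebra $A$ acts on two copies of a ladder of representations. Moradi proves that every quasidiagonal trace gives the two copies equal total mass, by deriving a recurrence for ranks and then recovering the total mass from the ranks at all levels. We keep the idea of a rank recurrence and make three changes.
\begin{enumerate}
\item \emph{We compare masses only at the bottom level.} This level is cut out by the Kazhdan projection, which lies in $A$ and has positive $\mu_1$-mass. The recovery of the total mass is therefore unnecessary. This removes the second application of property~$(T)$, the averaging and rounding of Hilbert--Schmidt operators, and the weighted sum over all irreducible representations.
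\item \emph{We solve the recurrence by divisibility.} Integers satisfying $n_k=bn_{k+1}$ for all $k$ are zero. So there is no need to prove that the ranks eventually vanish.
\item \emph{We obtain the whole recurrence from one partial isometry} in one tensor product $B\otimes A$. Uniformity in $k$ is then automatic. This replaces the Stinespring dilations, the resolvent and commutator estimates, the additivity of rounded ranks for orthogonal projections, and the perturbation of the compressing projection.
\end{enumerate}

The algebra and traces in Section~\ref{sec:algebra} are Moradi's. The use of a Kazhdan projection in a spatial tensor product, together with the identity \eqref{eq:omega} below, comes from \cite{Ozawa}. The proof of Theorem~\ref{thm:main} assumes no result from either paper and is complete at the end of Section~\ref{sec:obstruction}. Section~\ref{sec:extra} is an optional supplement. It recovers the equality of total masses \cite[Theorem~4.1]{Moradi}, also without exhaustiveness.

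\section{The algebra and its traces}\label{sec:algebra}

Put $V_\ell=(\C^b)^{\otimes\ell}$ for $\ell\ge0$, and $V_\ell=0$ for $\ell<0$. For $\ell\ge0$ and $1\le i\le b$, define $\Delta_i\colon V_{\ell+1}\to V_\ell$ by $\Delta_i(\delta_j\otimes\xi)=\delta_{ij}\xi$. Then $\xi\mapsto(\Delta_i\xi)_{i=1}^b$ is a unitary from $V_{\ell+1}$ onto $V_\ell^{\oplus b}$. For $m\ge0$ let
\[
 L_m=\bigoplus_{k=0}^m\overline H_k\otimes V_{m-k},\qquad E_m=L_m\oplus L_m .
\]
We call the two summands of $E_m$ \emph{copy}~$0$ and \emph{copy}~$1$. In each copy, $\overline H_k\otimes V_{m-k}$ is \emph{level}~$k$, and level $m$ is the \emph{top level}. Since $d_k\le R^k$ and $R<b$,
\[
 \dim L_m=b^mS_m,\qquad\text{where}\quad
 S_m=\sum_{k=0}^m d_kb^{-k}\ \nearrow\ S<\infty .
\]
Define elements of $\prod_m\BB(E_m)$ by their action on each $E_m$, for $\varepsilon\in\{0,1\}$, $g\in G$ and $1\le i\le b$:
\begin{itemize}
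\item $e^\varepsilon$ projects onto copy $\varepsilon$, and $F^\varepsilon$ projects onto its top level.
\item $\sigma(g)$ acts as $\overline\pi_k(g)\otimes1$ on level $k$ of each copy.
\item $T_i^\varepsilon$ maps level $k$ of copy $\varepsilon$ to level $k+1$ of the same copy by $\overline J_{k+1}\otimes\Delta_i$, for $k<m$. It is zero on the top level and on the other copy.
\item $s$ maps the top level of copy $1$ identically onto the top level of copy $0$, and is zero on all other summands.
\end{itemize}
Let $A$ be the $C^*$-algebra generated by these elements and the $c_0$-sum $\mathcal K=\bigoplus_m\BB(E_m)$. It is separable and unital. Its representations on the spaces $E_m$ separate points, so it is residually finite-dimensional.

Let $\tau_m$ be the normalized trace of the representation on $E_m$. Fix a free ultrafilter $\nu$ and put
\[
 \tau_\infty=\lim_{m\to\nu}\tau_m,\qquad
 \gamma=\sum_{m\ge0}2^{-m-1}\tau_m,\qquad
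 \tau=\tfrac12(\tau_\infty+\gamma).
\]
The trace $\gamma$ is faithful, and hence so is $\tau$. As $A$ is separable, $\tau$ is the pointwise limit of a sequence of finite rational convex combinations $\sum_mt_m\tau_m$. Each combination is the normalized trace of a finite-dimensional representation: take $Nt_m/\dim E_m$ copies of $E_m$, for a suitably divisible $N$. So $\tau$ is quasidiagonal.

The trace $\tau_\infty$ vanishes on the closed two-sided ideal $I=\{x\in A:\tau_\infty(x^*x)=0\}$. This ideal contains $\mathcal K$. It also contains $s$, because $\tau_m(s^*s)\le d_mb^{-m}\to0$. All other generators commute with $e^\varepsilon$, so $e^\varepsilon$ is central modulo $I$. Since $\tau_\infty(e^\varepsilon)=\frac12$, the formula
\[
 \mu_\varepsilon(x)=2\tau_\infty(e^\varepsilon x)\qquad(\varepsilon=0,1)
\]
defines two traces with average $\tau_\infty$. Setting $\mu_2=\frac13\mu_0+\frac23\gamma$ gives $\tau=\frac14\mu_1+\frac34\mu_2$.

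It remains to show that $\mu_1$ is not quasidiagonal.

\section{The obstruction}\label{sec:obstruction}

We use two standard facts.

\emph{Kazhdan projections} (see \cite[Lemma~12.1.8]{BO}). By property~$(T)$, there is a finite symmetric set $\Sigma\subset G$ such that, for every unitary representation $u$ of $G$, the self-adjoint contraction $|\Sigma|^{-1}\sum_{g\in\Sigma}u(g)$ has spectrum bounded away from $1$ on the orthogonal complement of the invariant vectors. By functional calculus, the projection onto the invariant vectors lies in $C^*(u(G))$. We call it the Kazhdan projection of $u$.

\emph{Schur's lemma.} The representation $\pi_k\otimes\overline\pi_l$ has no nonzero invariant vector if $k\ne l$. If $k=l$, its invariant vectors are the multiples of the unit vector
\[
 \Omega_k=d_k^{-1/2}\sum_a\xi_a\otimes\overline{\xi_a},
\]
which does not depend on the orthonormal basis $(\xi_a)$ of $H_k$. Extending $(J_{k+1}\xi_a)$ to an orthonormal basis of $H_{k+1}$ gives
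\begin{equation}\label{eq:omega}
 \bigl\langle(J_{k+1}\otimes\overline J_{k+1})\Omega_k,\Omega_{k+1}\bigr\rangle
 =\sqrt{d_k/d_{k+1}} .
\end{equation}

Let $q_k\in\BB(H_k)\otimes A$ be the Kazhdan projection of $\pi_k\otimes\sigma$, and put $q_k^\varepsilon=q_k(1\otimes e^\varepsilon)$. On $H_k\otimes E_m$, the operator $q_k^\varepsilon$ is the projection onto $\Omega_k\otimes V_{m-k}$ in copy $\varepsilon$. In particular, $q_0^\varepsilon\in A$ projects onto level $0$ of copy $\varepsilon$, which has dimension $b^m$. Therefore
\begin{equation}\label{eq:mass}
 \mu_1(q_0^0)=0,\qquad \mu_1(q_0^1)=1/S>0 .
\end{equation}
We shall show that every quasidiagonal trace takes equal values on $q_0^0$ and $q_0^1$.

Put
\[
 W_k=H_k\oplus H_{k+1}^{\oplus b},\qquad B=\prod_{k\ge0}\BB(W_k).
\]
The algebra $B\otimes A$ acts faithfully on $\bigoplus_{k,m}W_k\otimes E_m$ and preserves each summand. An element $x\in B\otimes A$ is thus determined by its coordinates $x_k\in\BB(W_k)\otimes A$.

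\begin{lemma}\label{lem:v}
There is a partial isometry $v\in B\otimes A$ such that, for all $k\ge0$,
\[
 v_k^*v_k=q_k^1\oplus(q_{k+1}^0)^{\oplus b},\qquad
 v_kv_k^*=q_k^0\oplus(q_{k+1}^1)^{\oplus b}.
\]
\end{lemma}

\begin{proof}
Put $U(g)=(\pi_k(g)\oplus\pi_{k+1}(g)^{\oplus b})_k\in B$, and let $Q\in B\otimes A$ be the Kazhdan projection of $U\otimes\sigma$. Let $f\in B$ project each $W_k$ onto its first summand $H_k$. Let $w_i\in B$ act on $W_k$ by sending $H_k$ into the $i$th summand $H_{k+1}$ via $\sqrt{d_{k+1}/d_k}\,J_{k+1}$, and by zero on $H_{k+1}^{\oplus b}$. Its coordinates are bounded by $\sqrt R$. Define elements of $B\otimes A$ by
\[
 t^\varepsilon=Q\Bigl(\sum_{i=1}^b w_i\otimes T_i^\varepsilon\Bigr)Q,
 \qquad
 v=Q(f\otimes s)Q+t^1+(t^0)^* .
\]
Fix $k$ and $m$. The range of $Q$ in $W_k\otimes E_m$ is $X^0\oplus X^1\oplus Y^0\oplus Y^1$, where
\[
 X^\varepsilon=\Omega_k\otimes V_{m-k},\qquad
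 Y^\varepsilon=(\Omega_{k+1}\otimes V_{m-k-1})^{\oplus b},
\]
both taken in copy $\varepsilon$. We must show that $v$ restricts to a partial isometry with initial space $X^1\oplus Y^0$ and final space $X^0\oplus Y^1$.

If $m<k$, all four spaces are zero.

If $m=k$, then $Y^0=Y^1=0$ and $X^0,X^1$ lie at the top level. So $t^0$ and $t^1$ vanish, and $v$ acts as $Q(f\otimes s)Q$. This maps $X^1$ unitarily onto $X^0$ and is zero on $X^0$.

If $m>k$, then $(f\otimes s)Q$ vanishes, because $f\otimes1$ kills $Y^\varepsilon$ and $s$ kills level $k$. By \eqref{eq:omega}, $t^\varepsilon$ acts on $X^\varepsilon$ by
\[
 \Omega_k\otimes\xi\longmapsto(\Omega_{k+1}\otimes\Delta_i\xi)_{i=1}^b ,
\]
which is a unitary onto $Y^\varepsilon$. It is zero on the other three spaces. So $v$ acts as $t^1+(t^0)^*$, which maps $X^1$ unitarily onto $Y^1$, maps $Y^0$ unitarily onto $X^0$, and is zero on $X^0\oplus Y^1$.
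\end{proof}

For a self-adjoint matrix $x$, let $\rk x$ be the number of its eigenvalues greater than $\frac12$, counted with multiplicity. This number is additive on block diagonal matrices. For self-adjoint matrices $x,x'$ of the same size,
\begin{equation}\label{eq:weyl}
 \|x^2-x\|<\tfrac18\quad\text{and}\quad\|x-x'\|<\tfrac18
 \qquad\Longrightarrow\qquad \rk x=\rk x' .
\end{equation}
Indeed, $x$ has no eigenvalue in $[\frac14,\frac34]$, and by the min--max principle the ordered eigenvalues of $x$ and $x'$ differ by less than $\frac18$.

\begin{proposition}\label{prop:balance}
Every quasidiagonal trace $\mu$ on $A$ satisfies $(\Tr\otimes\mu)(q_k^0)=(\Tr\otimes\mu)(q_k^1)$ for all $k$. In particular, $\mu(q_0^0)=\mu(q_0^1)$.
\end{proposition}

\begin{proof}
Take $\psi_j$ as in \eqref{eq:qd}, and put $r_{k,j}^\varepsilon=\rk\bigl((\id\otimes\psi_j)(q_k^\varepsilon)\bigr)$. The maps
\[
 \Psi_j=\id_B\otimes\psi_j\colon B\otimes A\to B\otimes M_{N_j}
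\]
are ucp, hence contractive. They are asymptotically multiplicative in norm on elementary tensors. By linearity and density, they are so on all of $B\otimes A$.

Put $x=\Psi_j(v^*v)$, $y=\Psi_j(vv^*)$ and $a=\Psi_j(v)$. For all large $j$, the four elements
\[
 x^2-x,\qquad x-a^*a,\qquad y^2-y,\qquad y-aa^*
\]
have norm less than $\frac18$, and hence so do all their coordinates. Fix such a $j$. The square matrices $a_k^*a_k$ and $a_ka_k^*$ have the same eigenvalues with the same multiplicities, so \eqref{eq:weyl} gives $\rk x_k=\rk y_k$ for \emph{every} $k$. By Lemma~\ref{lem:v}, this says
\[
 r_{k,j}^1+b\,r_{k+1,j}^0=r_{k,j}^0+b\,r_{k+1,j}^1 .
\]
Thus the integers $n_k=r_{k,j}^1-r_{k,j}^0$ satisfy $n_k=bn_{k+1}$ for all $k$. Each $n_k$ is therefore divisible by every power of $b$. As $b>R\ge1$, each $n_k$ is zero.

Now fix $k$ and let $j\to\infty$. Since $q_k^\varepsilon$ is a projection, the $d_kN_j$ eigenvalues of $(\id\otimes\psi_j)(q_k^\varepsilon)$ approach $\{0,1\}$ uniformly. Hence $r_{k,j}^\varepsilon/N_j\to(\Tr\otimes\mu)(q_k^\varepsilon)$. The two limits agree, because $r_{k,j}^0=r_{k,j}^1$ for all large $j$.
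\end{proof}

By \eqref{eq:mass} and Proposition~\ref{prop:balance}, the trace $\mu_1$ is not quasidiagonal. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Supplement: the total masses}\label{sec:extra}

This section is not needed for Theorem~\ref{thm:main}. It shows that Moradi's intermediate result \cite[Theorem~4.1]{Moradi} also holds under our weaker hypotheses.

\begin{proposition}
Every quasidiagonal trace $\mu$ on $A$ satisfies $\mu(e^0)=\mu(e^1)=\frac12$.
\end{proposition}

\begin{proof}
The partial trace over $H_k$ of the projection onto $\C\Omega_k$ is $d_k^{-1}1$. So $z_k=d_k(\Tr\otimes\id)(q_k)\in A$ is the projection onto level $k$ of both copies. Proposition~\ref{prop:balance} says that $\mu(z_ke^0)=\mu(z_ke^1)$. Let $h_k=1-\sum_{l<k}z_l$, the projection onto the levels $l\ge k$. Then $|\mu(e^0)-\mu(e^1)|\le\mu(h_k)$ for every $k$. Since $R<b$, it suffices to prove that
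\begin{equation}\label{eq:tail}
 \mu(h_{k+1})\le\frac Rb\,\mu(h_k).
\end{equation}

Let $\overline A$ be the conjugate algebra, acting on $\bigoplus_m\overline E_m$. There is a state $\varphi$ on $A\otimes\overline A$ with $\varphi(x\otimes\overline y)=\mu(xy^*)$. This is the standard state attached to an amenable trace \cite[Theorem~3.1.6]{Brown}. Here it is the pointwise limit of the maps $\psi_j\otimes\overline\psi_j$ composed with the vector states of $N_j^{-1/2}\sum_a\delta_a\otimes\overline{\delta_a}$. Let $p\in A\otimes\overline A$ be the Kazhdan projection of $\sigma\otimes\overline\sigma$. Since $\varphi(\sigma(g)\otimes\overline{\sigma(g)})=1$ for all $g$, the spectral gap gives $\varphi(p)=1$. Consequently
\[
 \varphi\bigl(p(x\otimes1)p\bigr)=\mu(x)\qquad(x\in A).
\]

Put $T_i=T_i^0+T_i^1$. The operator $T_ih_kT_i^*$ acts as $\overline J_l\overline J_l^{\,*}\otimes1$ on each level $l>k$, and as zero on the other levels. Consider the tensor product of a level $l$ of $E_m$ with the conjugate of a level $l'$ of $E_{m'}$. By Schur's lemma, $p$ vanishes there unless $l=l'$. In that case, after reordering the factors, it projects onto $\Omega_l\otimes V_{m-l}\otimes\overline V_{m'-l}$. The vector state of $\Omega_l$ restricts to $\tr$ on $\BB(\overline H_l)$, and $\tr(\overline J_l\overline J_l^{\,*})=d_{l-1}/d_l\ge1/R$. Hence
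\[
 p(T_ih_kT_i^*\otimes1)p\ \ge\ R^{-1}\,p(h_{k+1}\otimes1)p .
\]
Apply $\varphi$ and sum over $i$. Since $\mu$ is tracial and $\sum_iT_i^*T_i=1-F^0-F^1\le1$,
\[
 \frac bR\,\mu(h_{k+1})\le\sum_{i=1}^b\mu(T_ih_kT_i^*)
 =\sum_{i=1}^b\mu(h_kT_i^*T_ih_k)\le\mu(h_k).
\]
This is \eqref{eq:tail}.
\end{proof}

\end{document}
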